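\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short pathwise proof of the large deviation principle\\ for SPDEs on narrow channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerrai and Hsu proved a large deviation principle and a convergence theorem for reaction--diffusion equations with rough additive noise on a channel that shrinks to a graph. We deduce both from one pathwise inequality. The distance between the channel solution and the graph solution is at most a deterministic $o(1)$ times an affine function of a H\"older norm of the noise. The inequality follows from Rellich's theorem and an integration by parts. The proof needs no averaging theorem, heat kernel bound, stochastic factorization or controlled SPDE.
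\end{abstract}

\section{Introduction}

\subsection*{Setting}

We work in the setting of \cite{CH}. Let $G\subset\R^2$ be a bounded domain with smooth boundary. Let $H=L^2(G)$, with norm $|\cdot|$ and inner product $\ip\cdot\cdot$. Collapsing each connected component of each vertical section of $\overline G$ to a point gives a quotient map $\Pi:\overline G\to\Gamma$. Under the standing assumptions of \cite[\S2.1]{CH}, $\Gamma$ is a finite graph. Its vertices are the fibres containing a point where $\partial G$ has a vertical tangent. Each edge is parametrized by $x$, and $l(x)$ denotes the length of the fibre.

Put $\bar H=L^2(\Gamma,l\,dx)$. The map $f\mapsto f^\vee=f\circ\Pi$ is an isometry from $\bar H$ into $H$. Its adjoint $h\mapsto h^\wedge$ averages over fibres.

On $G$ let $\mathcal L_\e=\frac12(\partial_x^2+\e^{-2}\partial_y^2)$, $0<\e\le1$, with the conormal Neumann condition. On $\Gamma$ let $\bar Lf=(lf')'/(2l)$. The domain $D(\bar L)$ consists of the $f\in C(\Gamma)$ that are $C^2$ inside the edges, have $\bar Lf\in C(\Gamma)$, and satisfy at each vertex the gluing condition
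\begin{equation}\label{glue}
\sum\pm\lim lf'=0 .
\end{equation}
The sum is over the incident edges, with $+$ for right limits and $-$ for left limits. The graph semigroup $\bar S(t)$ is the Feller semigroup generated by $\bar L$ \cite{FW93,FW12}, extended by continuity to $\bar H$.

Let $b:\R\to\R$ be Lipschitz. Let $Qe_k=\lambda_ke_k$, where $(e_k)$ is an orthonormal basis of $H$, $\lambda_k\ge0$, and
\[
\sum_k\lambda_k^r<\infty\qquad\text{for some }r\in(0,\infty).
\]
Increasing $r$, we may assume $r>2$. The noise is $W=\sum_k\lambda_ke_k\beta_k$, with independent standard Brownian motions $\beta_k$. It need not take values in $H$.

Fix $T>0$. For $\xi\in H$, $\sigma\ge0$ and $\varphi\in U:=L^2(0,T;H)$, consider the mild solutions of
\begin{align}
du_\e^\sigma&=\big(\mathcal L_\e u_\e^\sigma+b(u_\e^\sigma)\big)\,dt+\sigma\,dW, & u_\e^\sigma(0)&=\xi,\label{channel}\\
d\bar u^\sigma&=\big(\bar L\bar u^\sigma+b(\bar u^\sigma)\big)\,dt+\sigma\,dW^\wedge, & \bar u^\sigma(0)&=\xi^\wedge,\label{graph}\\
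\partial_t\bar u_\varphi&=\bar L\bar u_\varphi+b(\bar u_\varphi)+(Q\varphi)^\wedge, & \bar u_\varphi(0)&=\xi^\wedge,\label{skeleton}
\end{align}
where $W^\wedge=\sum_k\lambda_ke_k^\wedge\beta_k$. We write $u_0^\sigma:=(\bar u^\sigma)^\vee$, so that the index $\e=0$ always refers to the graph. As in \cite{CH}, a large deviation principle (LDP) with speed $\sigma^2$ concerns $\sigma^2\log\mathbb P$. A rate function is good if its level sets are compact.

\begin{theorem}[Cerrai--Hsu]\label{main}
Let $\xi\in H$ and $0<\tau<T$.
\begin{enumerate}
\item[(a)] Let $0<\sigma_\e\to0$ as $\e\to0$. Then $u_\e^{\sigma_\e}$ satisfies the LDP in $C([\tau,T];H)$ with speed $\sigma_\e^2$ and good rate function
\[
I(f)=\inf\big\{\tfrac12|\varphi|_U^2:\ (\bar u_\varphi)^\vee=f\text{ on }[\tau,T]\big\}.
\]
The same holds for $(u_\e^{\sigma_\e})^\wedge$ in $C([\tau,T];\bar H)$, with $\bar u_\varphi$ in place of $(\bar u_\varphi)^\vee$.
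\item[(b)] For fixed $\sigma\ge0$ and $p\ge1$,
\[
\lim_{\e\to0}\E\sup_{[\tau,T]}|u_\e^\sigma-(\bar u^\sigma)^\vee|^p
=\lim_{\e\to0}\E\sup_{[\tau,T]}|(u_\e^\sigma)^\wedge-\bar u^\sigma|_{\bar H}^p=0 .
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{CH}, Theorem 4.2 there, is (a) with $\sigma_\e=\e^{\delta/2}$ for arbitrary $\delta>0$. Their Theorem 3.1 is (b).

\subsection*{Previous proofs}

Freidlin and Wentzell \cite{FW12} proved an averaging theorem for the reflected diffusion generated by $\mathcal L_\e$. From it, using local time and exit time estimates, Cerrai and Freidlin \cite{CF} derived strong convergence of the semigroups, and then (b) for Hilbert--Schmidt $Q$.

Cerrai and Hsu \cite{CH} start from that semigroup convergence. They use heat kernel bounds uniform in $\e$, transfer them to the graph, and obtain (b) by stochastic factorization. For (a) they use the weak convergence method. This requires a second convergence proof, for SPDEs with random controls, based on Skorokhod's representation, energy estimates and the Aubin--Lions lemma. It also requires a proof that the level sets are compact.

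Cui and Sheng \cite{CS} later treated multiplicative noise and a general relation between the two small parameters. They also use semigroup convergence and the weak convergence method. Their noise is function-valued, so their result does not contain Theorem~\ref{main}. We know of no proof of Theorem~\ref{main} other than that of \cite{CH}.

\subsection*{What is new}

We replace these arguments by the following inequality.

\begin{theorem}\label{path}
There are constants $C,c>0$ and $\gamma\in(0,\frac12)$, deterministic numbers $\eta_\e$ with $\lim_{\e\to0}\eta_\e=0$, and a random variable $N$ with $\E e^{cN^2}<\infty$, with the following property. For suitable versions of the solutions, almost surely,
\begin{equation}\label{key}
|u_\e^\sigma(t)-u_0^\sigma(t)|\le C\eta_\e\,t^{-\gamma}\,(1+|\xi|+\sigma N)
\end{equation}
for all $\e\in(0,1]$, $\sigma\ge0$, $\xi\in H$ and $t\in(0,T]$.
\end{theorem}

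Taking moments gives (b). Taking tails reduces (a) to the classical LDP for one fixed Gaussian measure. The inequality also shows that the convergence in (b) holds almost surely and uniformly over bounded sets of initial data.

The ingredients have precedents. Quadratic forms are a standard tool for deterministic thin domain problems \cite{HR,PR,BK}. In particular, the limit space $V_0$ below, the convergence of spectra, and a description of the limit on a graph are in Prizzi and Rybakowski \cite{PR}. The pathwise convolution of an analytic semigroup with a H\"older path is developed in \cite{GLT}; see also \cite[Proposition 4.7]{SS}. Our contribution is to combine these ideas into \eqref{key} and to derive Theorem~\ref{main} from it. We prove everything we need from these sources.

\subsection*{Textbook facts used}

Besides basic functional analysis and It\^o integration, we use the following. None of them involves the narrow channel limit.

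\begin{itemize}
\item \emph{Weyl's bound} \cite[Ch.~VI]{CoH}. The $j$th Neumann eigenvalue of $1-\frac12\Delta$ on $G$ is at least $cj$, for some $c>0$.
\item \emph{Kolmogorov and Fernique} (\cite[Ch.~3]{DPZ}, \cite[\S2.8]{Bog}). For $\gamma<\frac12$, the $\gamma$-H\"older seminorm $N$ on $[0,T]$ of a Brownian motion in a separable Hilbert space satisfies $\E e^{cN^2}<\infty$ for some $c>0$.
\item \emph{Gaussian LDP} (\cite[\S4.9]{Bog}, \cite[Ch.~12]{DPZ}). Let $X$ be a centred Gaussian vector in a separable Banach space $E$. Suppose its covariance is $JJ^*$, where $J:U\to E$ is bounded and linear. Then, as $\sigma\to0$, $\sigma X$ satisfies the LDP with speed $\sigma^2$ and good rate function $z\mapsto\inf\{\frac12|\varphi|_U^2:J\varphi=z\}$.
\item \emph{Contraction and exponential equivalence} \cite[Theorems 4.2.1 and 4.2.13]{DZ}. Suppose $X_\e$ satisfies the LDP in a separable Banach space, with speed $\sigma_\e^2$ and a good rate function. Then so does its image under a continuous map, the new rate being the infimum over preimages. Moreover, $Y_\e$ satisfies the same LDP as $X_\e$ if $\sigma_\e^2\log\mathbb P(\|Y_\e-X_\e\|>\kappa)\to-\infty$ for every $\kappa>0$.
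\end{itemize}

Throughout, $C$ denotes deterministic constants independent of $\e$, $\sigma$, $\xi$ and the time variables.

\section{The linear estimate}\label{linear}

For $0<\e\le1$ let $V_\e=H^1(G)$ and
\[
a_\e(u,v)=\int_G\Big(uv+\tfrac12u_xv_x+\tfrac1{2\e^2}u_yv_y\Big).
\]
Let $V_0=\{v\in H^1(G):v_y=0\}$, and let $a_0$ be the restriction of $a_1$ to $V_0$. Our bounds are uniform in $\e$ because
\begin{equation}\label{mono}
a_1(v,v)\le a_\e(v,v)\qquad(v\in V_\e,\ 0\le\e\le1).
\end{equation}

For $h\in H$ define $R_\e h\in V_\e$ by $a_\e(R_\e h,v)=\ip hv$ for all $v\in V_\e$. The operator $R_\e$ is self-adjoint on $H$, satisfies $0\le R_\e\le1$, and has kernel $V_\e^\perp$. It is compact by Rellich's theorem. So the closure of $V_\e$ in $H$ has an orthonormal basis of vectors $\phi_j^\e\in V_\e$, with eigenvalues $1\le\mu_1^\e\le\mu_2^\e\le\cdots$, such that $a_\e(\phi_j^\e,v)=\mu_j^\e\ip{\phi_j^\e}v$ for $v\in V_\e$. Set
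\[
P_\e(t)h=\sum_je^{-\mu_j^\e t}\ip h{\phi_j^\e}\phi_j^\e,\qquad
K_\e(t)h=\sum_j\mu_j^\e e^{-\mu_j^\e t}\ip h{\phi_j^\e}\phi_j^\e .
\]
For $\e>0$, $a_\e$ is the form of $1-\mathcal L_\e$, so $P_\e(t)=e^{-t}e^{t\mathcal L_\e}$. For $\e=0$ the corresponding identity is
\begin{equation}\label{ident}
P_0(t)h=e^{-t}\big(\bar S(t)h^\wedge\big)^\vee .
\end{equation}
This amounts to Green's formula on $\Gamma$. We verify it in Section~\ref{green}, independently of the rest.

Let $H_\alpha$ be the Hilbert scale with norms $|v|_\alpha^2=\sum_j(\mu_j^1)^\alpha\ip v{\phi_j^1}^2$. Thus $|v|_1^2=a_1(v,v)$, and $H_{-\alpha}$ is the dual of $H_\alpha$. Fix $\theta$ and $\gamma$ with
\[
1-2/r<\theta<2\gamma<1 .
\]
Write $\|\cdot\|$ for the operator norm on $H$, and $\|\cdot\|_*$ for the operator norm from $H_{-\theta}$ to $H$. Note that $\|\cdot\|\le\|\cdot\|_*$.

\begin{lemma}\label{kernel}
For $0\le\e\le1$ and $s>0$ we have $\|K_\e(s)\|_*\le Cs^{-1-\theta/2}e^{-s/2}$. Moreover,
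\[
\eta_\e:=\int_0^\infty s^\gamma\,\|K_\e(s)-K_0(s)\|_*\,ds\longrightarrow0\qquad\text{as }\e\to0.
\]
\end{lemma}

\begin{proof}
We first show that $\|R_\e-R_0\|\to0$. Take any $\e_n\to0$ and $|h_n|\le1$, and put $v_n=R_{\e_n}h_n$. Then $a_{\e_n}(v_n,v_n)=\ip{h_n}{v_n}\le1$. Along a subsequence, $h_n\to h$ weakly in $H$, and $v_n\to v$ weakly in $H^1(G)$ and strongly in $H$. Since $|\partial_yv_n|^2\le2\e_n^2$, we have $v\in V_0$. For $w\in V_0$,
\[
a_1(v_n,w)=a_{\e_n}(v_n,w)=\ip{h_n}w,
\]
and passing to the limit gives $v=R_0h$. Also $R_0h_n\to R_0h$, because $R_0$ is compact. So $(R_{\e_n}-R_0)h_n\to0$ along the subsequence, which proves the claim.

For fixed $s>0$ we have $K_\e(s)=F(R_\e)$, where $F(q)=q^{-1}e^{-s/q}$ and $F(0)=0$. As $F$ is a uniform limit of polynomials on $[0,1]$,
\begin{equation}\label{normconv}
\|K_\e(s)-K_0(s)\|\to0 .
\end{equation}

The eigenfunction expansion and \eqref{mono} give
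\[
\|K_\e(s)\|\le\sup_{\mu\ge1}\mu e^{-\mu s}\le Cs^{-1}e^{-s/2},\qquad
\|K_\e(s)\|_{H\to H_1}\le\sup_{\mu\ge1}\mu^{3/2}e^{-\mu s}\le Cs^{-3/2}e^{-s/2}.
\]
By H\"older's inequality, $|v|_\theta\le|v|^{1-\theta}|v|_1^\theta$. So by duality, a self-adjoint operator $A$ that maps $H$ boundedly into $H_1$ extends to $H_{-\theta}$, with
\[
\|A\|_*=\|A\|_{H\to H_\theta}\le\|A\|^{1-\theta}\|A\|_{H\to H_1}^\theta .
\]
Taking $A=K_\e(s)$ gives the stated bound. Taking $A=K_\e(s)-K_0(s)$ and using \eqref{normconv} shows that the integrand of $\eta_\e$ tends to $0$ for each $s$. Since $\gamma>\theta/2$, dominated convergence applies.
\end{proof}

Since $P_\e(t)=\int_t^\infty K_\e(s)\,ds$, the lemma yields
\begin{equation}\label{semi}
\|P_\e(t)\|_*\le Ct^{-\theta/2},\qquad\|P_\e(t)-P_0(t)\|\le\eta_\e\,t^{-\gamma}.
\end{equation}

\section{Proof of Theorem \ref{path}}

\paragraph{The noise.}
Young's inequality, Parseval's identity and Weyl's bound give
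\begin{equation}\label{trace}
\sum_k\lambda_k^2|e_k|_{-\theta}^2=\sum_{j,k}\lambda_k^2(\mu_j^1)^{-\theta}\ip{e_k}{\phi_j^1}^2
\le\sum_k\lambda_k^r+\sum_j(\mu_j^1)^{-\theta r/(r-2)}<\infty,
\end{equation}
because $\theta r/(r-2)>1$. So $W$ is a Brownian motion in $H_{-\theta}$. Put $W(t)=0$ for $t<0$, and let
\[
N=\sup_{s<t\le T}\frac{|W(t)-W(s)|_{-\theta}}{(t-s)^\gamma}.
\]
Then $\E e^{cN^2}<\infty$ for some $c>0$. We work on the almost sure event $N<\infty$.

\paragraph{The stochastic convolution.}
Let $E=C([0,T];H)$. For $0\le\e\le1$ define, path by path,
\[
z_\e(t)=\int_0^\infty K_\e(s)\big[W(t)-W(t-s)\big]\,ds .
\]
The bracket is continuous in $t$ and has $H_{-\theta}$-norm at most $Ns^\gamma$. By Lemma~\ref{kernel} and dominated convergence, $z_\e\in E$ and
\begin{equation}\label{zbound}
\|z_\e\|_E\le CN,\qquad\|z_\e-z_0\|_E\le\eta_\e N .
\end{equation}
The It\^o integral $\int_0^tP_\e(t-s)\,dW(s)$ exists by \eqref{semi} and \eqref{trace}, since $\theta<1$. It equals $z_\e(t)$ almost surely. Indeed, both lie in the closed span of the $\phi_j^\e$, and their coordinates agree by scalar integration by parts: with $\mu=\mu_j^\e$ and $w=\ip W{\phi_j^\e}$,
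\[
\int_0^te^{-\mu(t-s)}\,dw(s)=w(t)-\int_0^t\mu e^{-\mu s}w(t-s)\,ds
=\int_0^\infty\mu e^{-\mu s}\big[w(t)-w(t-s)\big]\,ds .
\]

\paragraph{The nonlinearity.}
Let $B(u)=b(u)+u$, a Lipschitz map of $H$. For $z\in E$ consider
\begin{equation}\label{mild}
u(t)=P_\e(t)\xi+\int_0^tP_\e(t-s)B(u(s))\,ds+z(t).
\end{equation}
Since $\|P_\e(t)\|\le1$, Picard iteration gives a unique solution $u=\Psi_\e(z)\in E$. By Gronwall's lemma, $\Psi_\e$ is Lipschitz and $\|\Psi_\e(z)\|_E\le C(1+|\xi|+\|z\|_E)$.

Equations \eqref{channel} and \eqref{graph} say that
\[
u_\e^\sigma=\Psi_\e(\sigma z_\e)\qquad(0\le\e\le1),
\]
and these are the versions we use. For $\e=0$ we have used \eqref{ident} and $b(f)^\vee=b(f^\vee)$. We have also subtracted $u$ from the linear part and added it to $b$. This does not change the mild solution, since either mild formula is equivalent to the same scalar It\^o equations for the coordinates $\ip u{\phi_j^\e}$.

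Put $M=1+|\xi|+\sigma N$ and $D(t)=|u_\e^\sigma(t)-u_0^\sigma(t)|$. By \eqref{zbound}, $|B(u_0^\sigma(s))|\le CM$. Subtracting the two equations \eqref{mild} and using \eqref{semi} and \eqref{zbound}, we get
\begin{align*}
D(t)&\le\eta_\e t^{-\gamma}|\xi|+CM\eta_\e\int_0^t(t-s)^{-\gamma}\,ds+\eta_\e\sigma N+C\int_0^tD(s)\,ds\\
&\le C\eta_\e Mt^{-\gamma}+C\int_0^tD(s)\,ds .
\end{align*}
As $t^{-\gamma}$ is integrable on $(0,T]$, Gronwall's lemma gives \eqref{key}.\qed

\section{Proof of Theorem \ref{main}}

Part (b) follows by taking moments in \eqref{key}, since $h\mapsto h^\wedge$ is a contraction and $(f^\vee)^\wedge=f$.

For (a), define $J:U\to E$ by $(J\varphi)(t)=\int_0^tP_0(t-s)Q\varphi(s)\,ds$. The centred Gaussian vector $z_0\in E$ has covariance $JJ^*$. It suffices to check this on the functionals $\ell_{t,h}(z)=\ip{z(t)}h$, which separate the points of $E$. For these it is It\^o's isometry:
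\[
\E\big[\ell_{t,h}(z_0)\,\ell_{t',h'}(z_0)\big]
=\int_0^{t\wedge t'}\ip{QP_0(t-s)h}{QP_0(t'-s)h'}\,ds
=\ip{J^*\ell_{t,h}}{J^*\ell_{t',h'}}_U .
\]
We have $u_0^\sigma=\Psi_0(\sigma z_0)$, and in the same way \eqref{skeleton} reads $(\bar u_\varphi)^\vee=\Psi_0(J\varphi)$. Apply the Gaussian LDP to $\sigma z_0$, and the contraction principle to $z\mapsto\Psi_0(z)|_{[\tau,T]}$. This shows that $u_0^{\sigma_\e}$ satisfies the LDP in $C([\tau,T];H)$ with speed $\sigma_\e^2$ and good rate function $I$.

Now fix $\kappa,\Lambda>0$. For small $\e$ we have $C\eta_\e\tau^{-\gamma}(1+|\xi|+\Lambda)\le\kappa$. Then \eqref{key} and Markov's inequality give
\[
\mathbb P\Big(\sup_{[\tau,T]}|u_\e^{\sigma_\e}-u_0^{\sigma_\e}|>\kappa\Big)
\le\mathbb P(\sigma_\e N>\Lambda)\le e^{-c\Lambda^2/\sigma_\e^2}\,\E e^{cN^2}.
\]
Since $\Lambda$ is arbitrary, $u_\e^{\sigma_\e}$ and $u_0^{\sigma_\e}$ are exponentially equivalent, so they satisfy the same LDP. The statement for $(u_\e^{\sigma_\e})^\wedge$ follows by contraction.\qed

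\section{Green's formula on the graph}\label{green}

It remains to prove \eqref{ident}. A reader who takes the semigroup convergence of \cite{CF} as given, as \cite{CH} does, can skip this section: by that result and \eqref{semi}, both sides of \eqref{ident} equal $\lim_{\e\to0}P_\e(t)h$ for $t>0$. The direct proof below makes our argument independent of that result.

\paragraph{Step 1: every $v\in V_0$ equals $g^\vee$ for some $g\in C(\Gamma)$.}
On an open disc contained in $G$, $v$ is a locally absolutely continuous function of $x$ alone. Let $m(x)$ be the length of the vertical chord of the disc. By Cauchy--Schwarz,
\[
|v(x_2)-v(x_1)|^2\le\Big(\int_Gv_x^2\Big)\int_{x_1}^{x_2}\frac{dx}{m(x)} .
\]
The function $1/m$ is integrable, because $m$ vanishes only like a square root at its two endpoints. Hence $v$ is continuous in $G$, with a common modulus of continuity on all discs in $G$ of a given radius $\rho$.

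Let $n(p)$ be the inward unit normal at the boundary point nearest to $p$. As $\partial G$ is smooth, for small $\rho$ the field $n$ is continuous on the collar $\{p\in\overline G:\operatorname{dist}(p,\partial G)\le\rho\}$, and the open disc of radius $\rho$ about $p+\rho n(p)$ lies in $G$. So the continuous functions $p\mapsto v(p+sn(p))$ converge uniformly on the collar as $s\downarrow0$. This extends $v$ continuously to $\overline G$.

The extension is locally constant on each vertical segment in $\overline G$. Near a point of $G$ this is clear. Near $p\in\partial G$, translate a short piece of the segment by $sn(p)$, which moves it into $G$, and let $s\downarrow0$. So $v$ is constant on the fibres of $\Pi$, and $v=g^\vee$ with $g\in C(\Gamma)$. Inside the edges $g$ is locally absolutely continuous, and $(g')^\vee=v_x\in H$.

\paragraph{Step 2: integration by parts.}
Let $f\in D(\bar L)$, and let $g\in C(\Gamma)$ be locally absolutely continuous inside the edges. On a compact interval inside an edge,
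\begin{equation}\label{parts}
\int_{x_1}^{x_2}f'g'\,l\,dx=\big[lf'g\big]_{x_1}^{x_2}-2\int_{x_1}^{x_2}(\bar Lf)\,g\,l\,dx .
\end{equation}
The right side is bounded uniformly in the interval, so the choice $g=f$ gives $f'\in\bar H$. The function $f^\vee$ is continuous in $G$, and it is $C^1$ off finitely many vertical lines, with square integrable gradient $((f')^\vee,0)$. Hence $f^\vee\in V_0$.

Now take $v=g^\vee\in V_0$. Let the interval in \eqref{parts} exhaust the edge, and sum over the edges. The boundary terms cancel by \eqref{glue} and the continuity of $g$. Therefore
\begin{equation}\label{greenf}
a_0(f^\vee,v)=\ip{(f-\bar Lf)^\vee}v\qquad(f\in D(\bar L),\ v\in V_0).
\end{equation}

\paragraph{Step 3: conclusion.}
We have shown that $D(\bar L)^\vee\subset V_0\subset\bar H^\vee$. The domain $D(\bar L)$ is dense in $C(\Gamma)$, hence in $\bar H$. So $(\phi_j^0)$ is an orthonormal basis of $\bar H^\vee$.

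For $f\in D(\bar L)$ put $y_j(t)=\ip{e^{-t}(\bar S(t)f)^\vee}{\phi_j^0}$. Applying \eqref{greenf} to $\bar S(t)f\in D(\bar L)$ and $v=\phi_j^0$ gives $y_j'=-\mu_j^0y_j$. This is \eqref{ident} for $h=f^\vee$. By density it holds on $\bar H^\vee$, and both sides vanish on the orthogonal complement.\qed

\end{document}
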